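\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\nt}{\noindent}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The Least Number of Real Solutions in Classical and Quantum Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.} Let $\GG(k,n)$ be the Grassmannian of $k$-planes in $\CC^n$, and let $\Omega_\lambda(F)$ be the Schubert variety attached to a flag $F$ and a partition $\lambda$ in the $k\times(n-k)$ rectangle. When the codimensions add up to $k(n-k)$, general Schubert varieties meet in a number of points given by the Littlewood--Richardson rule. If the flags are real, the number of {\it real} points depends on the flags. Its largest value is known: Vakil \cite{Va} proved that all the points can be real. Its smallest value is known in very few cases.

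\medskip

Topology gives lower bounds for the {\it doubled} problems. Replace each box of $\lambda$ by a $2\times 2$ block, to get
$$D\lambda=(2\lambda_1,2\lambda_1,\dots,2\lambda_k,2\lambda_k).$$
The real Schubert varieties $\Omega_{D\lambda}$ give a basis for the rational cohomology of the Grassmannian of $2k$-planes in $\RR^{2n}$. Feh\'er and Matszangosz \cite{FM2} showed that they multiply like the complex Schubert classes $\sigma_\lambda$ of $\GG(k,n)$. A doubled problem therefore has at least as many real solutions as the original problem has complex ones.

\medskip

This leaves two questions: whether the bound is attained, and what replaces it when points of the Grassmannian are replaced by curves. In this paper we answer both.

\medskip

Fix distinct points $p_1,\dots,p_m\in\PP^1(\RR)$, a degree $d\ge 0$, and partitions with $\sum|\lambda^i|=k(n-k)+nd$. The Gromov--Witten number $\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^m}\rangle_d$ counts the maps $\PP^1\to\GG(k,n)$ of degree $d$ that send each $p_i$ into a general translate of $\Omega_{\lambda^i}$. It is given in closed form by the Vafa--Intriligator formula (\cite{Ber}, \cite{ST}):
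$$\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^m}\rangle_d=
\sum_{\zeta}\ \prod_{i=1}^m s_{\lambda^i}(\zeta)\cdot
\frac{\prod_{a\ne b}(\zeta_a-\zeta_b)}{\prod_a n\zeta_a^{n-1}},$$
where $s_\lambda$ is the Schur polynomial and $\zeta$ runs over the sets of $k$ distinct $n$th roots of $(-1)^{k-1}$.

\begin{theorem} For general real flags $F^1,\dots,F^m$ in $\RR^{2n}$, the number of real maps
$$f:\PP^1\longrightarrow\GG(2k,2n),\qquad \deg f=2d,\qquad f(p_i)\in\Omega_{D\lambda^i}(F^i)$$
is at least $\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^m}\rangle_d$. Equality holds on a nonempty Euclidean open set of real flags.
\end{theorem}

Here ``general'' means outside a proper Zariski closed subset. For $d=0$, the theorem says that the least number of real solutions of a doubled Schubert problem is exactly the Littlewood--Richardson number of the original one. As an example in positive degree, the least number of real curves of degree $2d$ in $\GG(4,8)$ satisfying $4d+4$ conditions $\Omega_{(2,2)}$ is $2^{2d+1}$.

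\medskip

In higher genus, the corresponding problem is to count maximal subbundles. Let $C$ have genus $g\ge 2$, and suppose that $0<k<n$ and
$$kd-ne=k(n-k)(g-1).$$
A general bundle on $C$ of rank $n$ and degree $d$ then has a finite number $\mu$ of subbundles of rank $k$ and degree $e$. This number was computed by Holla \cite{Ho}; it is $n^g$ when $k=1$. If $C$ is real, we call a real vector bundle $E$ {\it orientable} if $E(\RR)\to C(\RR)$ is orientable.

\begin{theorem} Let $C$ be a real curve with a real point. A general orientable real bundle of rank $2n$ and degree $2d$ has at least $\mu$ real subbundles of rank $2k$ and degree $2e$. Equality holds on a nonempty Euclidean open set of such bundles.
\end{theorem}

Both theorems are cases of one statement about parabolic bundles, Theorem 3 in (3.3). The minimum is attained by taking a general instance of the {\it complex} problem and forgetting its complex structure. The resulting real instance is special, since it has a circle of symmetries, and Kleiman's transversality theorem does not apply to it. The main point, proved in \S 4, is that all of its real solutions are nevertheless transverse. They are then isolated, hence fixed by the circle, hence complex.

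\medskip

\nt {\bf Remarks:} The use of this circle, and the inequality for $d=0$, are due to Feh\'er and Matszangosz \cite{FM2}. In \cite{FM1} they found all the possible numbers of real solutions for a family of problems with four conditions. Related halving formulas appear in the work of Finashin and Kharlamov \cite{FK} on real $3$-planes in hypersurfaces. Beyond special families, we know of no earlier proof that the bound is attained, even for $d=0$.

In positive degree, Sottile \cite{So} showed that all the curves can be real when the conditions are special Schubert varieties. The lower bounds of Eremenko and Gabrielov \cite{EG} concern flags osculating a rational normal curve rather than arbitrary real flags. Orientation problems for line bundles on real curves were studied by Okonek and Teleman \cite{OT}. We know of no earlier lower bound for the problems in Theorems 1 and 2, other than parity, when the degree or the genus is positive.

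The vanishing of $\Ext^1(A,M/A)$ for subobjects of a general object goes back to Schofield \cite{Sch} and Crawley-Boevey \cite{CB}. Comparing the solutions of two independent instances of a problem is a device of Belkale \cite{Bel} and of Derksen, Schofield and Weyman \cite{DSW}. Both ideas enter \S 4.

Our results concern doubled problems with conditions at real points. We do not determine the minimum for other Schubert problems, or for flag manifolds with more than one step.

\tableofcontents

\section{Classical facts about parabolic bundles.}

\nt {\bf (2.1)\quad Bundles and sheaves.}

Fix a smooth projective curve $C$ over $\RR$, of any genus, with $C(\RR)\ne\emptyset$. Fix also distinct real points $p_1,\dots,p_m$, where $m\ge0$, and an integer $r\geq1$. All objects are defined over $\CC$ unless we call them real.

A {\it parabolic bundle} is a vector bundle $E$ on $C$ with filtrations
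$$0=E_{i,0}\subset E_{i,1}\subset\dots\subset E_{i,r}=E_{p_i},$$
in which repetitions are allowed. Morphisms preserve the filtrations. Parabolic bundles are the same as vector bundles on the orbifold curve $\mathcal C$ obtained by taking $r$th roots of the points $p_i$ (see \cite{Bo}). From now on ``bundle'' and ``sheaf'' mean vector bundle and coherent sheaf on $\mathcal C$.

We have $\Ext^2=0$ for all pairs of sheaves. For bundles there is an exact triangle
\begin{equation}\label{tri}
\RHom(S,E)\longrightarrow R\Gamma(C,S^\vee\otimes E)\longrightarrow
\bigoplus_i \Hom(S_{p_i},E_{p_i})/\Hom^{\rm fil}(S_{p_i},E_{p_i}),
\end{equation}
where $\Hom^{\rm fil}$ is the space of maps that preserve the filtrations. A subsheaf of a bundle $E$ is a bundle $S$ with a generically injective morphism to $E$. The quotient is a bundle exactly when $S$ is a subbundle on $C$ and $S_{i,j}=S_{p_i}\cap E_{i,j}$ for all $i,j$.

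The {\it class} $[E]$ of a bundle is the integer vector formed by its rank, its degree on $C$, and the numbers $\dim E_{i,j}$. It extends additively to sheaves and is locally constant in flat families. By (\ref{tri}), $\chi=\dim\Hom-\dim\Ext^1$ is a bilinear form on classes. There are $r$ simple sheaves supported at each $p_i$. Their classes add up to the class of an ordinary point, and these relations generate all relations among the classes of simple sheaves.

Complex conjugation takes a sheaf $M$ to a sheaf $\overline M$. Since the $p_i$ are real,
\begin{equation}\label{conj}
[\overline M]=[M].
\end{equation}

\medskip

\nt {\bf (2.2)\quad Stacks of sheaves and of filtrations.}

Let $\Coh_\alpha$ be the stack of sheaves of class $\alpha$, and $\Bun_\alpha$ the open substack of bundles. Let $\Fl_{\alpha_1,\dots,\alpha_l}$ be the stack of filtered sheaves $0=M_0\subset\dots\subset M_l$ with $[M_j/M_{j-1}]=\alpha_j$. The following is standard.

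\medskip

\nt {\bf (2.2.1)\quad Lemma.} {\it The map $\Fl_{\alpha_1,\dots,\alpha_l}\to\prod\Coh_{\alpha_j}$ is smooth and surjective, with irreducible fibres of dimension $-\sum_{i<j}\chi(\alpha_j,\alpha_i)$. Each nonempty $\Coh_\alpha$ is smooth and irreducible, of dimension $-\chi(\alpha,\alpha)$.}

\medskip

{\bf Proof:} Since $\Ext^2=0$, the complex $\RHom$ of two families is locally a two-term complex of vector bundles. The extensions of one by the other therefore form a vector bundle stack with fibre $[\Ext^1/\Hom]$, as in \cite{GHS}, \S3. Iterating gives the first statement. The vanishing of $\Ext^2$ also gives the smoothness and the dimension of $\Coh_\alpha$.

It remains to see that $\Coh_\alpha$ is connected. By the first statement, two filtered sheaves lie in the same component if their graded pieces do. A torsion sheaf can thus be joined to the sum of its simple factors. An ordinary point can be moved along $C$, and exchanged at $p_i$ for the $r$ simple sheaves there. By (2.1), these moves connect any two sums of simple sheaves with the same class. Finally, two sheaves of the same class and of positive rank contain a common, sufficiently negative, line bundle. We conclude by induction on the rank. \qed

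\medskip

For a subsheaf $S\subset E$, restriction and projection give a map
$$ob_S:\Ext^1(E,E)\longrightarrow\Ext^1(S,E/S).$$
It is surjective, again because $\Ext^2=0$. Its kernel consists of the first order deformations of $E$ to which $S$ extends with flat quotient.

\section{Counting subsheaves.}

\nt {\bf (3.1)\quad The numbers $N(\gamma,\delta)$.}

Let $\gamma$ and $\delta-\gamma$ be classes of bundles, and assume from now on that
\begin{equation}\label{zero}
\chi(\gamma,\delta-\gamma)=0.
\end{equation}
The pair $(2\gamma,2\delta)$ satisfies the same assumptions, so this paragraph applies to it as well.

A family of bundles of class $\delta$ over a smooth variety $T$ is {\it complete} if $T\to\Bun_\delta$ is smooth. Let
$$\pi:I\longrightarrow T$$
be the scheme of subsheaves of class $\gamma$ in the members of such a family. It is projective over $T$, being closed in a product of flag bundles over a relative Quot scheme of $C$. It is also the base change of $\Fl_{\gamma,\delta-\gamma}\to\Coh_\delta$. By (2.2.1) and (\ref{zero}), $I$ is smooth of the same dimension as $T$. The complex
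$$d\pi:\mathcal T_I\longrightarrow\pi^*\mathcal T_T$$
represents $\RHom(S,E/S)$. We call $S$ {\it nondegenerate} if $\Ext^1(S,E/S)=0$. By (\ref{zero}) this is equivalent to $\Hom(S,E/S)=0$, and to the invertibility of $d\pi$ at $S$.

The stack $\Fl_{\gamma,\delta-\gamma}$ is irreducible, of the same dimension as $\Coh_\delta$, and representable over it. So no proper closed substack dominates $\Coh_\delta$. Together with generic smoothness, this shows that a general bundle of class $\delta$ has a finite number
$$N(\gamma,\delta)\ge0$$
of subsheaves of class $\gamma$, that they are nondegenerate, and that their quotients are bundles.

\medskip

\nt {\bf (3.2)\quad Schubert conditions.}

Take $C=\PP^1$ and $r=n$. Let $\delta$ be the class of $\mathcal O^n$ with a complete flag $F^i$ at each $p_i$. These bundles form a complete family, since $\mathcal O^n$ is rigid. Put
$$s_{i,j}=\#\{a:\ n-k+a-\lambda^i_a\le j\},$$
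so that
$$\Omega_{\lambda^i}(F^i)=\{S:\ \dim S\cap F^i_j\ge s_{i,j}\ \mbox{ for all } j\}.$$
Let $\gamma$ have rank $k$, degree $-d$, and filtration dimensions $s_{i,j}$. By (\ref{tri}),
$$\chi(\gamma,\delta-\gamma)=k(n-k)+nd-\sum|\lambda^i|=0.$$

A map of degree $d$ with $f(p_i)\in\Omega_{\lambda^i}(F^i)$ gives a subsheaf of class $\gamma$, once we choose nested subspaces of dimensions $s_{i,j}$ in the spaces $f(p_i)\cap F^i_j$. For general flags, every subsheaf of class $\gamma$ has a bundle as quotient. It therefore comes from such a map, and its filtrations are determined by the map. Hence
$$N(\gamma,\delta)=\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^m}\rangle_d.$$

For a flag $F$ in $\CC^{2n}$, we have
$$\Omega_{D\lambda^i}(F)=\{S:\ \dim S\cap F_{2j}\ge 2s_{i,j}\ \mbox{ for all } j\}.$$
Indeed, the condition imposed by row $2a-1$ of $D\lambda^i$ follows from the one imposed by row $2a$. The even steps of the flags make $\mathcal O^{2n}$ a bundle of class $2\delta$. By the same argument, for general flags its subsheaves of class $2\gamma$ are exactly the maps of degree $2d$ with $f(p_i)\in\Omega_{D\lambda^i}(F^i)$. When the flags are real, this bijection commutes with conjugation.

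\medskip

\nt {\bf (3.3)\quad Real bundles.}

If $M$ is a bundle of class $\delta$, then $M\oplus\overline M$ has a real structure that exchanges the summands. It has class $2\delta$ by (\ref{conj}). It is orientable, since its real fibre at a real point $p$ is the complex vector space $M_p$. We can now state the general result.

\begin{theorem} Let $\gamma$ and $\delta$ be as in {\rm (3.1)}.

{\rm (a)} Let $E$ be an orientable real bundle of class $2\delta$ whose real subsheaves of class $2\gamma$ are all nondegenerate. Then there are at least $N(\gamma,\delta)$ of them.

{\rm (b)} Every nonempty complete family of class $\delta$ has a member $M$ such that $M\oplus\overline M$ has exactly $N(\gamma,\delta)$ real subsheaves of class $2\gamma$. They are nondegenerate, and have the form $A\oplus\overline A$ with $[A]=\gamma$.
\end{theorem}

\section{Subsheaves of a direct sum.}

\nt {\bf (4.1)\quad Definition.} {\it A subsheaf $S\subset M\oplus M'$ is balanced if
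$$[S\cap M]=[S\cap M'].$$}

A real subsheaf of $M\oplus\overline M$ is balanced, by (\ref{conj}). This is the only consequence of reality that we need, and it lets us treat $M$ and $\overline M$ as independent.

\medskip

\nt {\bf (4.2)\quad Proposition.} {\it There is a dense open substack $\mathcal U\subset\Bun_\delta\times\Bun_\delta$ with the following property. If $(M,M')\in\mathcal U$, then every balanced subsheaf of class $2\gamma$ in $M\oplus M'$ is nondegenerate, and has the form $A\oplus A'$ with $A\subset M$ and $A'\subset M'$ of class $\gamma$.}

\medskip

{\bf Proof:} Given $S\subset M\oplus M'$, put $A=S\cap M$ and $A'=S\cap M'$, and let $B\subset M$ and $B'\subset M'$ be the projections of $S$. Then $S$ induces an isomorphism
$$G:=B/A\ \cong\ B'/A',$$
and $S=B\times_GB'$. Writing $Q=(M\oplus M')/S$, we have exact sequences
\begin{equation}\label{seq}
\begin{array}{c}
0\to A'\to S\to B\to0,\qquad 0\to A\to S\to B'\to 0,\\[4pt]
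0\to M/A\to Q\to M'/B'\to0.
\end{array}
\end{equation}

Suppose $S$ is balanced of class $2\gamma$, with $[A]=[A']=\alpha$. Then $G$ has class $\nu=2\gamma-2\alpha$, and both $M/B$ and $M'/B'$ have class $\epsilon=\delta-\alpha-\nu$. So $(M,M',S)$ defines a point of
$$\mathcal P_\alpha=\Fl_{\alpha,\nu,\epsilon}\times_{\Coh_\nu}\Fl_{\alpha,\nu,\epsilon}.$$
By (2.2.1), $\Fl_{\alpha,\nu,\epsilon}\to\Coh_\nu$ is smooth with irreducible fibres. Therefore $\mathcal P_\alpha$ is smooth and irreducible. The map
$$\rho_\alpha:\mathcal P_\alpha\longrightarrow\Coh_\delta\times\Coh_\delta$$
that records $(M,M')$ is representable.

\medskip

{\it Claim. If $\rho_\alpha$ is dominant, then $\Ext^1(S,Q)=0$ at a general point of $\mathcal P_\alpha$.}

\medskip

At a general point $\rho_\alpha$ is smooth. Every first order deformation of $(M,M')$ then extends to $A$, $B'$ and $S$. Since the maps $ob$ are surjective, it follows that
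\begin{equation}\label{v1}
\Ext^1(A,M/A)=0,\qquad \Ext^1(B',M'/B')=0.
\end{equation}
It also follows that $ob_S$ vanishes on the summand $\Ext^1(M,M)$ of $\Ext^1(M\oplus M',M\oplus M')$.

Next, at a general point we also have
\begin{equation}\label{v2}
\Ext^1(A',M/A)=0,\qquad \Ext^1(A,M'/A')=0.
\end{equation}
These are open conditions on the irreducible stack $\mathcal P_\alpha$, so it is enough to find one point where they hold. Take a filtration $A\subset B\subset M$ with $\Ext^1(A,M/A)=0$, which exists by (\ref{v1}), and use it in both factors of $\mathcal P_\alpha$. This diagonal point satisfies (\ref{v2}). It is available only because $S$ is balanced.

Now the restriction of $ob_S$ to $\Ext^1(M,M)$ is induced by the maps $S\to B\subset M$ and $M\to M/A\subset Q$. It therefore factors as
$$\Ext^1(M,M)\stackrel{u}\longrightarrow\Ext^1(B,M/A)\stackrel{v}\longrightarrow
\Ext^1(S,M/A)\stackrel{w}\longrightarrow\Ext^1(S,Q).$$
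Each of the three maps is surjective:

\medskip

$\bullet$ The map $u$ is surjective because $\Ext^2=0$.

\medskip

$\bullet$ By the first sequence in (\ref{seq}), the cokernel of $v$ is $\Ext^1(A',M/A)$. This vanishes by (\ref{v2}).

\medskip

$\bullet$ By the third sequence, the cokernel of $w$ is $\Ext^1(S,M'/B')$. The second sequence gives an exact sequence
$$\Ext^1(B',M'/B')\longrightarrow\Ext^1(S,M'/B')\longrightarrow\Ext^1(A,M'/B').$$
The left term vanishes by (\ref{v1}). The right term is a quotient of $\Ext^1(A,M'/A')$, so it vanishes by (\ref{v2}).

\medskip

\nt Thus $wvu$ is both zero and surjective, and the claim follows.

\medskip

Suppose still that $\rho_\alpha$ is dominant. Since
$$\chi(S,Q)=4\chi(\gamma,\delta-\gamma)=0,$$
the claim gives $\Hom(S,Q)=0$ at a general point. But the composite $S\to M\to Q$ has image $B/A=G$. So $G=0$, which means $\nu=0$ and $\alpha=\gamma$. In other words, $\rho_\alpha$ is not dominant for $\alpha\ne\gamma$.

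For $\alpha=\gamma$ we have $S=A\oplus A'$ and $\mathcal P_\gamma=\Fl_{\gamma,\delta-\gamma}\times\Fl_{\gamma,\delta-\gamma}$, which has the same dimension as $\Coh_\delta\times\Coh_\delta$. If $\rho_\gamma$ is dominant, the claim shows that the degenerate $S$ form a proper closed substack. So this substack is never dominant.

Finally, restrict to a nonempty open substack of $\Bun_\delta\times\Bun_\delta$ of finite type. Over it, the subsheaves of class $2\gamma$ form a bounded family, so by generic flatness only finitely many $\alpha$ occur. We obtain $\mathcal U$ by removing the closures of the finitely many non-dominant images just described. \qed

\medskip

\nt {\bf (4.3)\quad Proof of Theorem 3(b).} We may assume that the base $T$ of the family is irreducible. The conjugate family over $\overline T$ is also complete of class $\delta$, so
$$T\times\overline T\longrightarrow\Bun_\delta\times\Bun_\delta$$
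is smooth and dominant. The points $(t,\overline t)$ are the real points of the Weil restriction of $T$, which is smooth and geometrically irreducible. They are therefore Zariski dense in $T\times\overline T$.

Hence we can choose $M$ that is general in the sense of (3.1) and has $(M,\overline M)\in\mathcal U$. By (4.2), the real subsheaves of class $2\gamma$ in $M\oplus\overline M$ are nondegenerate. They are exactly the sheaves $A\oplus\overline A$, where $A$ is one of the $N(\gamma,\delta)$ subsheaves of class $\gamma$ in $M$. \qed

\section{Orientations.}

\nt {\bf (5.1)\quad Determinant lines.}

For real sheaves $S$ and $F$, write $\det(S,F)$ for the determinant of $\RHom(S,F)$, taken over $\RR$. In a real family these lines form a real line bundle. For $S\subset E$ we have
\begin{equation}\label{det}
\det(S,E/S)\cong\det(S,E)\otimes\det(S,S)^{-1}.
\end{equation}

When $\chi(S,E/S)=0$, the complex $\RHom(S,E/S)$ is locally a map between real vector bundles of equal rank. The determinant of this map is a canonical continuous section $\theta$ of $\det(S,E/S)^{-1}$, and it is nonzero exactly when $S$ is nondegenerate. So an orientation of $\det(S,E/S)$ gives each nondegenerate $S$ a {\it sign}, namely the sign of $\theta$. In a complete family, $\theta$ is the Jacobian determinant of $\pi$.

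We will use two known facts.

\medskip

$\bullet$ A real curve with a real point has a real theta characteristic, that is, a real line bundle $\kappa$ with $\kappa^2\cong\omega_C$ (\cite{At}; \cite{GH}, \S5).

\medskip

$\bullet$ For a family of vector bundles $V$ on $C$ with a nondegenerate symmetric bilinear form, the line bundle $\det R\Gamma(C,V\otimes\kappa)$ has a canonical square root, the Pfaffian, compatible with base change (\cite{LS}, \S7). Being canonical, the construction commutes with complex conjugation. So the square root is real when $V$, the form and $\kappa$ are real.

\medskip

\nt {\bf (5.1.1)\quad Lemma.} {\it The lines $\det(S,S)$, for real bundles $S$ of class $2\gamma$, have orientations that are invariant under isomorphisms and continuous in families.}

\medskip

{\bf Proof:} The square of a real line is oriented. So it suffices to write $\det(S,S)$, functorially in $S$, as a square times a constant line. We use the triangle (\ref{tri}).

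Its last term has a natural filtration with quotients $\Hom(U,U')$, where $U$ and $U'$ are graded pieces of some $S_{p_i}$. These have even dimensions, so
$$\det\Hom(U,U')=(\det U)^{-\dim U'}\otimes(\det U')^{\dim U}$$
is a square.

For the middle term, put $V=S^\vee\otimes S$ and write $\kappa=\mathcal O(Z)$ for a fixed real divisor $Z$. The lines $\det R\Gamma(C,V)$ and $\det R\Gamma(C,V\otimes\kappa)$ differ by constant lines and by the determinants of the fibres of $V$ at the closed points of $Z$. These determinants are constant too, because $\det V$ is canonically trivial. Finally, $V$ carries the trace form, so $\det R\Gamma(C,V\otimes\kappa)$ is a square. \qed

\medskip

\nt {\bf (5.2)\quad The signs of the complex solutions.}

Let $E=M\oplus\overline M$, and let $S$ be any real bundle of class $2\gamma$. The real part of $\RHom(S,E)$ is $\RHom(S,M)$, regarded as a complex of real vector spaces. So $\det(S,E)$ has a complex orientation. When $S\subset E$, this combines with (5.1.1) and (\ref{det}) to orient $\det(S,E/S)$. We call the result the {\it standard orientation}.

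\medskip

\nt {\bf (5.2.1)\quad Lemma.} {\it For the standard orientation, all nondegenerate subsheaves $A\oplus\overline A\subset M\oplus\overline M$ with $[A]=\gamma$ have the same sign.}

\medskip

{\bf Proof:} For $S=A\oplus\overline A$, degenerate or not, the real part of $\RHom(S,E/S)$ is
$$\RHom(A,M/A)\oplus\RHom(\overline A,M/A).$$
As $A\subset M$ varies, this is locally a continuous, complex linear map $\varphi$ between complex vector bundles of equal rank. Hence $\det(S,E/S)$ has a second orientation, for which $\theta=|\det_\CC\varphi|^2\ge0$.

Both orientations are continuous in families of pairs $A\subset M$. These pairs form an open substack of $\Fl_{\gamma,\delta-\gamma}$, which is irreducible by (2.2.1). So the ratio of the two orientations is constant. \qed

\section{Proof of Theorem 1 and its generalizations.}

\nt {\bf (6.1)\quad Joining two real bundles.}

\medskip

\nt {\bf (6.1.1)\quad Lemma.} {\it Let $E_0$ and $E_1$ be orientable real bundles of class $2\delta$. There is a real complete family, with base $T$, in which they occur at points of the same connected component of $T(\RR)$.}

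\medskip

{\bf Proof:} First forget the filtrations, and let $2n$ be the rank. Fix a real point $p$ and take $l\gg0$. Then $2n-1$ general real sections of $E_j(lp)$ span a trivial subbundle, which gives real extensions
$$0\longrightarrow\mathcal O^{2n-1}\longrightarrow E_j(lp)\longrightarrow L_j\longrightarrow0,\qquad j=0,1.$$
The line bundles $L_j=\det E_j\otimes\mathcal O(2nlp)$ are orientable and have the same positive degree.

Since $C$ has a real point, the components of ${\rm Pic}(C)(\RR)$ are distinguished by the degree and the first Stiefel--Whitney class (\cite{GH}, \S4), and there is a real Poincar\'e bundle. So $L_0$ and $L_1$ lie in one component. The spaces $\Ext^1(L,\mathcal O^{2n-1})$ form a real vector bundle over it. Therefore $E_0$ and $E_1$ are joined by a path in a real algebraic family of vector bundles.

Now choose $l'$ so that $E(l'p)$ is globally generated with $H^1=0$ for all $E$ on this path. Let $T$ parametrize the bundles of class $2\delta$ with this property, together with a basis of $H^0(C,E(l'p))$. It is a product of flag bundles over an open subset of a Quot scheme, and its family is complete. Our path lifts to $T(\RR)$ by a continuous choice of bases and filtrations. Since real flag manifolds are connected, the filtrations can be prescribed at both ends. \qed

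\medskip

\nt {\bf (6.2)\quad Proof of Theorem 3(a).} Choose $E_0=M\oplus\overline M$ as in Theorem 3(b), and put $E_1=E$. Take $T$ as in (6.1.1), and let $I$ be the scheme of subsheaves of class $2\gamma$. By (3.1),
$$\pi:I(\RR)\longrightarrow T(\RR)$$
is a proper map between manifolds of equal dimension. The points corresponding to $E_0$ and $E_1$ are regular values. Join them by a smooth path $t\mapsto E_t$ transverse to $\pi$. Then
$$\Gamma=\{(t,S):\ 0\le t\le1,\ S\subset E_t\ \mbox{real of class }2\gamma\}$$
is a compact $1$-manifold whose boundary is the union of the fibres over $0$ and $1$. By (3.1), its tangent line at $(t,S)$ is identified with $\det(S,E_t/S)$.

To orient $\Gamma$, consider the real line bundle on $\Gamma\times[0,1]$ whose fibre at $((t,S),u)$ is $\det(S,E_u)$. This makes sense although $S$ is not a subsheaf of $E_u$. Along $u=0$ it has the complex orientation of (5.2), and this extends uniquely over $\Gamma\times[0,1]$. Restricting to $u=t$ orients the lines $\det(S,E_t)$. By (5.1.1) and (\ref{det}), we obtain an orientation of $\Gamma$ that is the standard one over $t=0$.

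The projection $\Gamma\to[0,1]$ now has a degree, which can be computed over either endpoint as a sum of signs. By Theorem 3(b) and (5.2.1), the sum over $0$ is $\pm N(\gamma,\delta)$. So the fibre over $1$ has at least $N(\gamma,\delta)$ points. \qed

\medskip

\nt {\bf (6.3)\quad Proofs of Theorems 1 and 2.} Let $M$ be as in Theorem 3(b), and consider a real complete family containing $M\oplus\overline M$. The map $\pi:I(\RR)\to T(\RR)$ is proper, and it is a local diffeomorphism at each point of the fibre over $M\oplus\overline M$. Hence all nearby real members of the family also have exactly $N(\gamma,\delta)$ real subsheaves of class $2\gamma$. Among these members, the Zariski general ones form a dense open set.

For Theorem 1, take $\gamma$ and $\delta$ as in (3.2). The trivial bundle is orientable. For general real flags its real subsheaves of class $2\gamma$ are nondegenerate, and they are the real maps in question. So the inequality is Theorem 3(a). For the equality, apply Theorem 3(b) to the family of complete flags in $\mathcal O^n$. Then $M\oplus\overline M$ is the trivial real bundle with fibre $\RR^{2n}=\CC^n$, filtered by the complex flags. It belongs to the real complete family of flags with even steps in $\mathcal O^{2n}$, and the preceding paragraph gives the required open set.

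For Theorem 2, take $m=0$, $\gamma=(k,e)$ and $\delta=(n,d)$. By Riemann--Roch,
$$\chi(\gamma,\delta-\gamma)=kd-ne-k(n-k)(g-1)=0,$$
and $N(\gamma,\delta)=\mu$. By (3.1), the subsheaves of class $2\gamma$ in a general bundle of class $2\delta$ are nondegenerate subbundles. So the inequality is Theorem 3(a), and the equality follows from the first paragraph. \qed

\begin{thebibliography}{DSW}

\bibitem[At]{At} M. F. Atiyah, {\it Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971).

\bibitem[Bel]{Bel} P. Belkale, {\it Invariant theory of $GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004).

\bibitem[Ber]{Ber} A. Bertram, {\it Quantum Schubert calculus}, Adv. Math. {\bf 128} (1997).

\bibitem[Bo]{Bo} N. Borne, {\it Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).

\bibitem[CB]{CB} W. Crawley-Boevey, {\it Subrepresentations of general representations of quivers}, Bull. London Math. Soc. {\bf 28} (1996).

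\bibitem[DSW]{DSW} H. Derksen, A. Schofield and J. Weyman, {\it On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. {\bf 76} (2007).

\bibitem[EG]{EG} A. Eremenko and A. Gabrielov, {\it Degrees of real Wronski maps}, Discrete Comput. Geom. {\bf 28} (2002).

\bibitem[FM1]{FM1} L. M. Feh\'er and \'A. K. Matszangosz, {\it Real solutions of a problem in enumerative geometry}, Period. Math. Hungar. {\bf 73} (2016).

\bibitem[FM2]{FM2} L. M. Feh\'er and \'A. K. Matszangosz, {\it Halving spaces and lower bounds in real enumerative geometry}, Algebr. Geom. Topol. {\bf 22} (2022).

\bibitem[FK]{FK} S. Finashin and V. Kharlamov, {\it Abundance of $3$-planes on real projective hypersurfaces}, Arnold Math. J. {\bf 1} (2015).

\bibitem[GHS]{GHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, {\it On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. {\bf 16} (2014).

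\bibitem[GH]{GH} B. Gross and J. Harris, {\it Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981).

\bibitem[Ho]{Ho} Y. Holla, {\it Counting maximal subbundles via Gromov--Witten invariants}, Math. Ann. {\bf 328} (2004).

\bibitem[LS]{LS} Y. Laszlo and C. Sorger, {\it The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997).

\bibitem[OT]{OT} Ch. Okonek and A. Teleman, {\it Abelian Yang--Mills theory on Real tori and theta divisors of Klein surfaces}, Comm. Math. Phys. {\bf 323} (2013).

\bibitem[Sch]{Sch} A. Schofield, {\it General representations of quivers}, Proc. London Math. Soc. {\bf 65} (1992).

\bibitem[ST]{ST} B. Siebert and G. Tian, {\it On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. {\bf 1} (1997).

\bibitem[So]{So} F. Sottile, {\it Real rational curves in Grassmannians}, J. Amer. Math. Soc. {\bf 13} (2000).

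\bibitem[Va]{Va} R. Vakil, {\it Schubert induction}, Ann. of Math. {\bf 164} (2006).

\end{thebibliography}

\end{document}
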